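\documentclass[aps,twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Compatible sets of quark-lepton complementarity relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nine angle-phase parametrizations offer 27 possible quark-lepton
complementarity (QLC) relations. We determine which of them can hold
together exactly. For almost every quark mixing matrix, unitarity allows
at most four. With present data, taking the solar angle in its $2\sigma$
range, exactly nine relations are possible, no four hold together, and
there are exactly five compatible triples. Each triple fixes
$(\sin^2\vartheta_{12},\sin^2\vartheta_{23},\cos\delta)$ from the quark
mixing and $\vartheta_{13}$. The two that best match the solar angle give
$(0.306,0.446,0.11)$ and $(0.296,0.469,0.05)$. The original form of QLC,
with two relations in one parametrization, survives only in P2 and P5.
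These two pairs and all five triples require $\vartheta_{23}<45^\circ$ and
$|\sin\delta|>0.9$.
\end{abstract}

\maketitle

The standard model does not explain why quarks and leptons mix so
differently. Their charged currents contain two unrelated unitary
matrices, the Cabibbo-Kobayashi-Maskawa (CKM) matrix $V$~\cite{CKM} and
the Pontecorvo-Maki-Nakagawa-Sakata (PMNS) matrix $U$~\cite{PMNS}.
Quark-lepton complementarity (QLC)~\cite{smirnov,raidal} proposes the link
\begin{equation}
\theta_{12}+\vartheta_{12}=45^\circ,\qquad
\theta_{23}+\vartheta_{23}=45^\circ,
\end{equation}
where $\theta_{ij}$ are the quark angles and $\vartheta_{ij}$ the lepton
angles of the standard parametrization~\cite{CK}.

Such relations depend on the parametrization~\cite{Jarlskog}. There are
nine angle-phase parametrizations, P1--P9~\cite{FX}, and hence 27 possible
relations. Zheng~\cite{Zheng} compared them with data, and Li, Lin and
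He~\cite{LLH} expressed those of P1 through moduli. Zhang, Zheng and
Ma~\cite{ZZM} found ten relations acceptable at $2\sigma$, with two each
in P1, P4 and P6, and gave their invariant forms. They also noticed that
two of the ten, taken together, make $|U_{e3}|^2$ negative. Zhang, Zhang
and Ma~\cite{phase} then followed the sums as functions of the lepton CP
phase. Their tables already show the solar sum of P2 near $45^\circ$ for a
maximal phase. Recent work~\cite{SK} treats a different version of QLC,
based on a correlation matrix.

To our knowledge, the question raised by the example of Ref.~\cite{ZZM}
has remained open: which relations can hold together? We answer it here,
using data that include the JUNO measurement~\cite{JUNO}. Throughout, a
relation ``holds'' if it is satisfied exactly. All numbers follow from the
formulas given; no fit or scan is involved.

For quarks we use the 2026 Particle Data Group parameters as quoted in
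Ref.~\cite{SK}: $\lambda=0.22517$, $A=0.826$, $\bar\rho=0.1576$ and
$\bar\eta=0.3556$. With their errors they give
\begin{align}
|V_{us}|&=0.22517(68), & |V_{cb}|&=0.0419(9),\nonumber\\
|V_{ub}|&=0.00376(11), & r\equiv|V_{td}/V_{ts}|&=0.2096(22).
\end{align}
For leptons write $s_{ij}=\sin\vartheta_{ij}$,
$c_{ij}=\cos\vartheta_{ij}$, and let $\delta$ be the standard Dirac phase.
The central values are $s_{12}^2=0.3038^{+0.0054}_{-0.0056}$ and
$s_{13}^2=0.02237$, from NuFIT~7.0~\cite{nufit} (normal ordering,
atmospheric tables included). Let $\mathcal R$ be the set of unitary pairs
$(V,U)$ with
\begin{gather}
0.223\le|V_{us}|\le0.2273,\quad 0.039\le|V_{cb}|\le0.045,\nonumber\\
0.003\le|V_{ub}|\le0.0045,\quad 0.203\le r\le0.216,\nonumber\\
0.292\le s_{12}^2\le0.315,\quad 0.0206\le s_{13}^2\le0.0241,\nonumber\\
0.441\le s_{23}^2\le0.587,\quad \delta\ \text{arbitrary}.
\end{gather}
The quark intervals extend to about $3\sigma$ or beyond. Those of
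$s_{13}^2$ and $s_{23}^2$ contain the $3\sigma$ ranges of all four fits in
Ref.~\cite{nufit}, which cover both mass orderings. For $s_{12}^2$ we take
the $2\sigma$ range, following the criterion of Ref.~\cite{ZZM}.

Put $Q_{ij}=|V_{ij}|^2$ and $L_{ij}=|U_{ij}|^2$. Their rows and columns
sum to one, so
\begin{equation}
L=\begin{pmatrix}
1-w & b & h\\
y & 1-x-y & x\\
w-y & x+y-b & 1-h-x
\end{pmatrix},
\end{equation}
where $h=s_{13}^2$, $b=s_{12}^2(1-h)$, $w=b+h$, $x=s_{23}^2(1-h)$ and
\begin{equation}\label{y}
y=s_{12}^2c_{23}^2+c_{12}^2s_{23}^2h+Ks_{23}c_{23}\cos\delta,
\end{equation}
with $K=2s_{12}c_{12}s_{13}$. Each phase-dependent modulus lies between
two expressions such as $s_{12}c_{23}\pm c_{12}s_{23}s_{13}$, which are
monotonic in each angle on $\mathcal R$. Evaluating them at the corners
gives $0.3065<w<0.3316$ and
\begin{widetext}
\begin{equation}\label{Lbox}
L\in\begin{pmatrix}
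[0.6684,\,0.6935] & [0.2849,\,0.3086] & [0.0206,\,0.0241]\\
[0.061,\,0.255] & [0.216,\,0.469] & [0.430,\,0.575]\\
[0.068,\,0.263] & [0.234,\,0.489] & [0.403,\,0.548]
\end{pmatrix}.
\end{equation}
For quarks, the identities $Q_{31}+Q_{32}=Q_{13}+Q_{23}=1-Q_{33}$,
$Q_{21}=Q_{12}+Q_{13}-Q_{31}$ and $Q_{22}=1-Q_{12}-Q_{32}$ give
\begin{gather}
0.22281<|V_{cd}|<0.22722,\quad 0.97281<|V_{cs}|<0.97408,\quad
0.99897<|V_{tb}|<0.99924,\nonumber\\
0.00778<|V_{td}|<0.00955,\quad 0.0382<|V_{ts}|<0.0444,\quad
1.013<|V_{cb}/V_{ts}|<1.021.\label{Qbox}
\end{gather}
\end{widetext}

\begin{table*}
\caption{\label{tab:angles}The 27 angles, in the conventions of
Ref.~\cite{ZZM}. Each entry gives the squared sine in terms of $M=Q$ or
$L$, followed by the central quark angle.}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
P$k$ & $S_k$ & $\theta$ & $A_k$ & $\theta$ & $T_k$ & $\theta$\\
\hline
P1 & $M_{12}/(M_{11}+M_{12})$ & $13.01^\circ$ & $M_{23}/(M_{23}+M_{33})$ & $2.40^\circ$ & $M_{13}$ & $0.22^\circ$\\
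P2 & $M_{31}/(M_{31}+M_{32})$ & $11.84^\circ$ & $1-M_{33}$ & $2.41^\circ$ & $M_{13}/(M_{13}+M_{23})$ & $5.13^\circ$\\
P3 & $1-M_{11}$ & $13.01^\circ$ & $M_{31}/(M_{21}+M_{31})$ & $2.19^\circ$ & $M_{13}/(M_{12}+M_{13})$ & $0.96^\circ$\\
P4 & $M_{12}$ & $13.01^\circ$ & $M_{32}/(M_{22}+M_{32})$ & $2.42^\circ$ & $M_{13}/(M_{11}+M_{13})$ & $0.22^\circ$\\
P5 & $M_{21}/(M_{21}+M_{22})$ & $13.02^\circ$ & $M_{23}$ & $2.40^\circ$ & $M_{13}/(M_{13}+M_{33})$ & $0.22^\circ$\\
P6 & $M_{21}/(M_{11}+M_{21})$ & $13.01^\circ$ & $M_{32}/(M_{32}+M_{33})$ & $2.36^\circ$ & $M_{31}$ & $0.49^\circ$\\
P7 & $1-M_{22}$ & $13.23^\circ$ & $M_{23}/(M_{21}+M_{23})$ & $10.54^\circ$ & $M_{32}/(M_{12}+M_{32})$ & $10.36^\circ$\\
P8 & $M_{12}/(M_{12}+M_{22})$ & $13.02^\circ$ & $M_{32}$ & $2.36^\circ$ & $M_{31}/(M_{31}+M_{33})$ & $0.49^\circ$\\
P9 & $M_{21}$ & $13.01^\circ$ & $M_{23}/(M_{22}+M_{23})$ & $2.46^\circ$ & $M_{31}/(M_{11}+M_{31})$ & $0.51^\circ$\\
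\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{tab:angles} defines the angles. We call those of P$k$ $S_k$
(solar type), $A_k$ (atmospheric type) and $T_k$, and use the same symbols
for the relations $\theta+\vartheta=45^\circ$. Every squared sine is a
ratio $N/D$ of affine functions of $M$. For $\theta<45^\circ$, a relation
is therefore equivalent to
\begin{equation}\label{linear}
N(L)=\tfrac12(1-\sin2\theta)\,D(L),
\end{equation}
which is linear in $L$. Denote the coefficient $\frac12(1-\sin2\theta)$ by
$q_k$ for $S_k$ and by $p_k$ for $A_k$, and put $\epsilon_k=1-2p_k$. From
Eq.~(\ref{Qbox}) we obtain, on $\mathcal R$,
\begin{gather}
0.278<q_k<0.283\quad(k\ne2,7),\nonumber\\
0.453<p_k<0.462\quad(k\ne3,7),\nonumber\\
0.293<q_2<0.306,\qquad p_3<0.466.\label{pq}
\end{gather}
We also need ratios of the $\epsilon_k$. Use $\epsilon=2t/(1+t^2)$ with
$t=\tan\theta$, together with $t_3/t_4=r|V_{cs}/V_{cd}|$ and
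$t_1/t_4=|V_{cb}/V_{ts}||V_{cs}/V_{tb}|$. This gives
\begin{gather}
0.869<\epsilon_3/\epsilon_4<0.95,\qquad \epsilon_1<\epsilon_2,\nonumber\\
0.98<\epsilon_5/\epsilon_4<\epsilon_1/\epsilon_4<0.996.\label{eps}
\end{gather}

\medskip\noindent\textbf{Proposition 1.} \emph{The relations that can hold
in $\mathcal R$ are exactly $S_2$, $S_5$, $A_1$, $A_2$, $A_3$, $A_4$,
$A_5$, $A_6$ and $A_8$.}

\emph{Proof.} For each of the nine, Table~\ref{tab:forms} gives a solution
of Eqs.~(\ref{y}) and (\ref{linear}) in $\mathcal R$. The other eighteen
fail by Eqs.~(\ref{Lbox})--(\ref{pq}), as follows.
\begin{itemize}
\item $S_1,S_3,S_4$: $\sin^2\vartheta\ge b>0.283$.
\item $S_6,S_9$: $\sin^2\vartheta\le0.255/(0.255+0.6684)<0.278$.
\item $S_8$: $\sin^2\vartheta>0.37$.
\item $A_9$: $\sin^2\vartheta>0.47$.
\item $S_7,A_7$: $\vartheta>45^\circ$.
\item $T_1,\dots,T_5$: $\vartheta<17^\circ$ and $\theta<7^\circ$.
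\item $T_6,T_8,T_9$: $\vartheta<39^\circ$ and $\theta<1^\circ$.
\item $T_7$: $\vartheta>41^\circ$ and $\theta>9^\circ$. \hfill$\square$
\end{itemize}

\begin{table}
\caption{\label{tab:forms}Invariant forms of the nine possible relations,
with one solution of each. The quark inputs, $s_{12}^2$ and $s_{13}^2$ are
at their central values.}
\begin{ruledtabular}
\begin{tabular}{clccc}
 & Invariant form & $p_k$ or $q_k$ & $s_{23}^2$ & $\cos\delta$\\
\hline
$A_1$ & $x=p_1(1-h)$ & 0.45816 & 0.458 & any\\
$A_2$ & $x+h=p_2$ & 0.45799 & 0.446 & any\\
$A_5$ & $x=p_5$ & 0.45816 & 0.469 & any\\
$S_2$ & $L_{31}=q_2(x+h)$ & 0.29924 & 0.480 & $0.10$\\
$S_5$ & $y=q_5(1-x)$ & 0.28055 & 0.480 & $-0.24$\\
$A_3$ & $L_{31}=p_3w$ & 0.46173 & 0.480 & $0.09$\\
$A_4$ & $L_{32}=p_4(1-b)$ & 0.45780 & 0.480 & $-0.23$\\
$A_6$ & $L_{32}=p_6(L_{32}+L_{33})$ & 0.45888 & 0.550 & $-0.19$\\
$A_8$ & $L_{32}=p_8$ & 0.45888 & 0.570 & $0.87$\\
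\end{tabular}
\end{ruledtabular}
\end{table}

Five of the ten relations of Ref.~\cite{ZZM} remain, and $S_2$, $S_5$,
$A_3$ and $A_8$ are added. The relations $S_1$, $S_3$ and $S_4$ would need
$s_{12}^2=0.281$, $0.264$ and $0.287$, about $4\sigma$, $7\sigma$ and
$3\sigma$ below the measured value. The two remaining solar relations are
\begin{equation}
\frac{|U_{\tau1}|}{|U_{\tau2}|}=\frac{|V_{ts}|-|V_{td}|}{|V_{ts}|+|V_{td}|},
\quad
\frac{|U_{\mu1}|}{|U_{\mu2}|}=\frac{|V_{cs}|-|V_{cd}|}{|V_{cs}|+|V_{cd}|}.
\end{equation}

We now ask which relations hold together. The first two results use no
data. Let $\mathcal B$ be the four-dimensional convex set of $3\times3$
matrices with positive entries and unit row and column sums.

\medskip\noindent\textbf{Proposition 2.} \emph{For $Q,L\in\mathcal B$, no
two relations from any one of the following chains hold together:}
\begin{align*}
&S_4<S_1<S_3, && T_1<T_4<S_3, && S_9<S_6<S_3,\\
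&T_6<T_9<S_3, && S_9<S_5<S_7, && A_5<A_9<S_7,\\
&S_4<S_8<S_7, && A_8<A_4<S_7, && T_6<T_8<A_2,\\
&A_8<A_6<A_2, && T_1<T_5<A_2, && A_5<A_1<A_2.
\end{align*}

\emph{Proof.} Take a row or column with diagonal entry $d$ and other
entries $u,u'$. Then $u<u/(u+d)<1-d$, the second inequality because
$(1-d)(u+d)-u=u'd$. These are the displayed inequalities between angles.
They hold for quarks and leptons alike, so the sums $\theta+\vartheta$
increase strictly along each chain. \hfill$\square$

\medskip
The conflict found in Ref.~\cite{ZZM} is the case $A_5<A_2$.

Since $L$ has four parameters, one expects at most four relations.
Counting does not prove this, because the angles obey many identities, and
one of them might survive the map $\theta\to45^\circ-\theta$. Special
matrices do satisfy more. Let $Q$ have all off-diagonal entries equal and
smaller than $1/3$, and likewise $L$; such moduli come from unitary
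matrices. The twelve middle angles of the chains then coincide, and twelve
relations can hold at once. The next theorem shows that this is
exceptional.

\medskip\noindent\textbf{Theorem 1.} \emph{For every $Q\in\mathcal B$
outside a set of measure zero, no $L\in\mathcal B$ satisfies five of the
27 relations. Four can be satisfied, by a unitary $U$, for all $V$ near
the measured CKM matrix.}

\emph{Proof.} Fix five angles $\theta_j$. The five rational functions
$z_j=\cos2\theta_j=1-2N_j/D_j$ on $\mathcal B$ are algebraically
dependent. Let $z_1,\dots,z_m$ be a minimal dependent subfamily. None is
constant, so $m\ge2$.

We first show that they obey a relation $F(z_1,\dots,z_m)=0$ with $F\ne0$
affine in each variable. Complete $z_2,\dots,z_m$ by $5-m$ matrix entries
to four algebraically independent functions. Prescribing their values
gives four linear equations for the matrix, each affine in its prescribed
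value. The determinant is not identically zero, since it equals the
Jacobian of the four functions up to nonzero factors. By Cramer's rule,
$z_1$ is a ratio of two polynomials affine in each of the four values.
Being algebraic over $\mathbb R(z_2,\dots,z_m)$, this ratio does not
depend on the added entries. Fixing those at generic values and clearing
the denominator gives $F$.

Write $F=\alpha z_1z_2+\beta z_1+\gamma z_2+\eta$, with coefficients
polynomial in $z_3,\dots,z_m$. We have $\alpha\eta-\beta\gamma\not\equiv0$.
Otherwise, either $\alpha\not\equiv0$ and
$\alpha F=(\alpha z_1+\gamma)(\alpha z_2+\beta)$, or $F$ omits $z_1$ or
$z_2$. Both cases contradict minimality.

If $L$ satisfies the five relations, then $z_j(L)=\sin2\theta_j(Q)$, and so
\begin{equation}
G(Q)\equiv F\bigl(\sin2\theta_1(Q),\dots,\sin2\theta_m(Q)\bigr)=0.
\end{equation}
The function $G$ is real analytic on the connected set $\mathcal B$. Its
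zeros have measure zero unless $G\equiv0$. There are finitely many choices
of five angles, so it remains to exclude $G\equiv0$.

Suppose $G\equiv0$. By minimality, $\theta_1,\theta_3,\dots,\theta_m$ vary
independently on some open subset of $\mathcal B$. Fix generic values of
$\theta_3,\dots,\theta_m$, and put $z=\cos2\theta_1$, $v=\sin2\theta_1$.
The equations $F=0$ and $G=0$ give $\cos2\theta_2=f(z)$ and
$\sin2\theta_2=g(v)$, with $f$ and $g$ nonconstant M\"obius maps. Thus
\begin{equation}
f(z)^2+g(v)^2=1
\end{equation}
on an arc of the conic $z^2+v^2=1$, and hence on all of it. The symmetry
$v\to-v$ shows that $g^2$ is even. The zero and pole of $g$ are therefore
$0$ and $\infty$, so $g=\kappa v$ or $\kappa/v$. Likewise $f=\kappa'z$ or
$\kappa'/z$. A pole of $g$ at $v=0$ is impossible, because $f(\pm1)$ is
finite, and the same holds with the roles exchanged. Hence
$\kappa'^2z^2+\kappa^2v^2=1$, which forces $\kappa'^2=1$.

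It follows that $z_2=\pm z_1$ identically. But no two entries of
Table~\ref{tab:angles} are identically equal or sum to one, because they
involve different matrix entries or different pairs of entries. This
contradiction proves the bound.

To attain four, impose $S_1,A_1,T_1$, which fix the three standard angles,
and then $S_9$. At the central CKM matrix, Eq.~(\ref{y}) becomes
$0.281=0.316+0.315\cos\delta$. This has a solution with $|\cos\delta|<1$,
which persists nearby. \hfill$\square$

\medskip
The measured lepton angles lower the maximum to three, with no exceptional
set.

\medskip\noindent\textbf{Theorem 2.} \emph{In $\mathcal R$, no four
relations hold together. Three can hold together if and only if they form
one of the five triples in Table~\ref{tab:triples}. Two relations of the
same parametrization can hold together only in P2 and P5, and in both
they can.}

\emph{Proof.} Only the nine relations of Table~\ref{tab:forms} need be
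considered. Let $X$ stand for any one of $A_1,A_2,A_5$. These exclude each
other by Proposition~2, and each implies $x\le p_5<0.462$. We use
Eqs.~(\ref{Lbox}), (\ref{pq}) and (\ref{eps}) throughout.

(i) \emph{$S_5$ excludes $S_2$ and $A_3$.} With $S_2$ we would have
\[
w=q_5(1-x)+q_2(x+h)<0.304,
\]
whereas $w>0.3065$. With $A_3$ we would have $y=(1-p_3)w>0.163$, whereas
$y=q_5(1-x)<0.162$.

(ii) \emph{$A_8$ is in no triple.} It excludes $A_4$ and $A_6$ by
Proposition~2, and it requires $L_{32}>0.453$. But $X$ gives
$L_{32}=x+y-b<0.433$, $S_2$ gives $L_{32}=(1-q_2)(1-L_{33})<0.423$, and
$S_5$ gives $L_{32}=x+q_5(1-x)-b<0.411$. Only $A_3$ is left as a partner.

(iii) \emph{$A_6$ is in no triple.} With $X$ we get $L_{33}>0.5139$ and
$L_{31}=1-L_{33}/(1-p_6)<0.061$, which is too small. With $A_4$ we get
$L_{33}=p_4(1-b)(1-p_6)/p_6<0.400$, also too small. By (i) and (ii), the
only candidate is $\{A_6,S_2,A_3\}$. There $L_{32}/L_{33}>0.828$ and
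$L_{31}/L_{32}>0.414$, so the row sum gives $L_{31}>0.157$. This
contradicts $L_{31}=p_3w<0.155$.

The remaining triples are $\{X,A_3,A_4\}$, $\{X,S_5,A_4\}$,
$\{X,S_2,A_3\}$, $\{X,S_2,A_4\}$ and $\{S_2,A_3,A_4\}$. The only remaining
quadruples are $\{X,S_2,A_3,A_4\}$.

(iv) \emph{$\{X,A_3,A_4\}$ is impossible.} Adding $A_3$ and $A_4$ gives
\begin{equation}\label{34}
2(x+h)=(1-\epsilon_4)(1+h)+(\epsilon_4-\epsilon_3)w.
\end{equation}
Put $\Delta=(1-\epsilon_3/\epsilon_4)w$, so that $0<\Delta<0.0435$.
Inserting $x$ from $X$, and using $h/\epsilon_4>0.2$, gives instead
\begin{align*}
A_1:\quad\Delta&=1+h-(\epsilon_1/\epsilon_4)(1-h)>0.045,\\
A_2:\quad\Delta&=1+h-\epsilon_2/\epsilon_4-h/\epsilon_4<0,\\
A_5:\quad\Delta&=1+h-\epsilon_5/\epsilon_4+h/\epsilon_4>0.2.
\end{align*}
Each case is a contradiction. In particular, no quadruple exists.

(v) \emph{$\{X,S_5,A_4\}$ is impossible.} Equating the two expressions for
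$L_{22}$ gives
\[
1-b=\frac{(1-q_5)(1-x)}{1-p_4}
>0.717\,\frac{1+\epsilon_5}{1+\epsilon_4}>0.7157.
\]
This contradicts $b\ge0.2849$.

(vi) \emph{Triples containing $S_2$.} Together with $S_2$, the relations
$A_3$ and $A_4$ become, respectively,
\begin{align}
p_3\,(b+h)&=q_2\,(x+h),\label{E3}\\
p_4\,(1-b)&=(1-q_2)(x+h).\label{E4}
\end{align}
For $\{S_2,A_2,A_3\}$, Eq.~(\ref{E3}) gives $w=q_2p_2/p_3<q_2<0.306$,
which is too small. For $\{S_2,A_5,A_4\}$, Eq.~(\ref{E4}) gives
$1-b>0.694(1+h/p_4)>0.724$, which is too large. This leaves the five
triples of Table~\ref{tab:triples}.

(vii) \emph{Existence.} In each triple, two linear equations fix $b$ and
$x$, and $S_2$ then fixes $\cos\delta$. At central inputs the first two
solutions in Table~\ref{tab:triples} lie in $\mathcal R$. For the other
three, take $r=0.203$ and keep the other inputs central. Then
$q_2=0.30503$, $p_3=0.46288$ and $p_4=0.45774$. The solutions have
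$s_{12}^2=0.2941$, $0.2936$ and $0.2925$, with $s_{23}^2$ between $0.457$
and $0.459$ and $|\cos\delta|<0.02$. They lie in $\mathcal R$.

Finally, P2 and P5 are the only parametrizations that appear twice in
Proposition~1. Table~\ref{tab:triples} gives a solution for each.
\hfill$\square$

\begin{table}
\caption{\label{tab:triples}The five triples and the two pairs within one
parametrization, solved at central inputs. For the triples, $s_{12}^2$ is
a prediction with an error of about $0.002$, and the pull compares it with
the measurement. For the pairs it is an input. The error of $s_{23}^2$ is
about $0.001$.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Relations & $s_{12}^2$ & Pull & $s_{23}^2$ & $\cos\delta$\\
\hline
$S_2,A_2,A_4$ & 0.306 & $+0.3\sigma$ & 0.446 & $0.11$\\
$S_2,A_5,A_3$ & 0.296 & $-1.4\sigma$ & 0.469 & $0.05$\\
$S_2,A_1,A_3$ & 0.289 & $-2.5\sigma$ & 0.458 & $0.00$\\
$S_2,A_3,A_4$ & 0.288 & $-2.6\sigma$ & 0.457 & $0.00$\\
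$S_2,A_1,A_4$ & 0.287 & $-2.9\sigma$ & 0.458 & $-0.01$\\
\hline
$S_2,A_2$ (P2) & input & & 0.446 & $0.10\pm0.04$\\
$S_5,A_5$ (P5) & input & & 0.469 & $-0.24\pm0.04$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\medskip
The first triple determines $|U_{e2}|$ from quark mixing alone:
\begin{equation}
|U_{e2}|^2=1-(1-q_2)\,p_2/p_4.
\end{equation}
Since $p_2/p_4=1.0004$, this says, to within $0.02^\circ$, that
\begin{equation}
\arcsin|U_{e2}|+\arctan|V_{td}/V_{ts}|=45^\circ.
\end{equation}
The measured sum is $44.9^\circ\pm0.4^\circ$. This triple places
$s_{23}^2$ near the lower edge of its $3\sigma$ range. The second triple
and the P5 pair give $s_{23}^2=0.469$, within $1\sigma$ of the
normal-ordering value $0.480^{+0.025}_{-0.015}$~\cite{nufit}.

All of these possibilities share one experimental test.

\medskip\noindent\textbf{Corollary.} \emph{In $\mathcal R$, any solar
relation $S_k$ implies $|\sin\delta|>0.9$. Any three relations, or any two
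from one parametrization, imply both $|\sin\delta|>0.9$ and
$s_{23}^2<0.474$.}

\emph{Proof.} Only $S_2$ and $S_5$ can occur. With
$t=\tan\vartheta_{23}$, Eq.~(\ref{y}) turns them into
\begin{align}
K\cos\delta&=(s_{12}^2-q_2)\,t+(c_{12}^2-q_2)\,h/t,\label{sr2}\\
-K\cos\delta&=(s_{12}^2-q_5)/t+(c_{12}^2-q_5)\,h\,t.\label{sr5}
\end{align}
On $\mathcal R$ we have $K>0.130$ and $0.888<t<1.193$. By Eq.~(\ref{pq}),
the first equation gives $|\cos\delta|<0.29$ and the second gives
$-0.42<\cos\delta<0$.

Every set in Table~\ref{tab:triples} contains $S_2$ or $S_5$. All but one
contain an $X$, so that $s_{23}^2<0.462/0.9759<0.474$. For
$\{S_2,A_3,A_4\}$, Eq.~(\ref{34}) gives $2x<1-h-0.95\epsilon_4$, and hence
$s_{23}^2<0.464$. \hfill$\square$

\medskip
Equations~(\ref{sr2}) and (\ref{sr5}) have the form of the known solar sum
rules from charged-lepton corrections~\cite{sumrule}. Here their constants
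are fixed by the CKM matrix. The phases $\delta=256^\circ$ to $277^\circ$
obtained from Table~\ref{tab:triples} with $\sin\delta<0$ lie within the
$3\sigma$ ranges of Ref.~\cite{nufit} for both orderings.

These results have three limits. First, $\mathcal R$ is a product of
intervals and not a joint confidence region, and the $2\sigma$ interval
for $s_{12}^2$ matters. At the edges of its $3\sigma$ range $S_4$ and
$S_6$ become possible, and $\{S_4,S_2,A_1,A_4\}$ holds at
$s_{12}^2\simeq0.287$. Second, the counts refer to exact low-energy
relations. Approximate ones are less restrictive: $\{A_1,A_3,A_4\}$, for
instance, fails by only $0.08^\circ$ at central inputs. The phase
prediction is more stable, since a $1^\circ$ violation of $S_2$ or $S_5$
shifts $\cos\delta$ by about $0.12$. Third, agreement of a set selected
from many candidates is not by itself evidence for QLC.

In summary, at most four of the 27 QLC relations can hold together for
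almost every CKM matrix, and at most three in the measured region
$\mathcal R$, where exactly five triples occur. The two-relation form of
QLC, found in P1, P4 and P6 in Ref.~\cite{ZZM}, now survives only in P2
and P5. Establishing either $\vartheta_{23}>45^\circ$ or
$|\sin\delta|<0.9$ within $\mathcal R$ would exclude this form in all nine
parametrizations, together with every triple.

\end{document}
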